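\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\T{\mathbb T}
\def\C{\mathbb C}
\def\J{\mathcal J}
\def\Q{\mathcal Q}
\def\A{\mathbf A}
\def\B{\mathbf B}
\def\sr{\operatorname{sr}}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{exam}[defi]{Example}

\begin{document}

\title[Stable rank of graph algebras]{Stable Rank of Graph Algebras. \\
An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Deicke, Hong and Szyma\'nski which
determines the stable rank of the $C^*$-algebra of a countable directed graph.
Forcing all loops to become unitaries produces a quotient of stable rank one.
Unless the graph algebra has a unital, purely infinite and simple quotient,
one explicit perturbation then shows that its stable rank is at most two.
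The proof needs no classification of ideals, no stability criterion and no
induction over extensions.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The stable rank is one of the invariants of a graph algebra which can be read
off from the graph. Deicke, Hong and Szyma\'nski proved in
\cite[Theorem 3.4]{dhs} that, for every countable directed graph $E$, the
stable rank of $C^*(E)$ is $1$ when no loop has an exit, $\infty$ when
$C^*(E)$ has a unital, purely infinite and simple quotient, and $2$ in all
remaining cases. The first case goes back to \cite{jps} and \cite{rs}, and the
second to \cite{r}, so the difficulty lies in the upper bound in the third.
This article gives an elementary proof of the whole result
(Theorem \ref{main}), including a graph criterion for infinite stable rank.

The argument of \cite{dhs} divides $C^*(E)$ by a stable ideal so as to obtain
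the algebra of a graph with isolated loops. That quotient may still have
stable rank two, and then the general estimate for extensions gives only
three. It is therefore approximated by algebras of finite graphs, whose loops
are removed one at a time. Along the way one needs the descriptions of
gauge-invariant and primitive ideals \cite{bhrs,hs}, the realization of ideals
as graph algebras (see also \cite{rt}), and the characterization of stability
by graph traces \cite{t}. The later proofs known to us concern Leavitt path
algebras \cite{ap,lr} and follow the same plan.

Our key step is to divide by a larger ideal $\J$, generated by the projections
$P_{s(e)}-S_eS_e^*$ for \emph{all} edges $e$ lying on loops. The quotient then
has stable rank one (cf. Proposition \ref{quotient}). About $\J$ we need to
know only that each of its generators can be moved off to infinity along a
sequence of paths, and these paths can be written down
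(cf. Lemma \ref{paths}). A single algebraic identity turns these two facts
into the upper bound (cf. Lemma \ref{perturb}). Beyond the basic properties of
the generators we quote just two results, stated in \S1. They serve only to
recognize a purely infinite simple quotient and to see that it forces infinite
stable rank.

Several ingredients have antecedents. The ideal $\J$ is a graph version of the
defect ideal of Brown and Pedersen (cf. \cite[\S2]{bp}), and it is well known
that exits of loops vanish in finite quotients (cf. \cite[\S5]{bs}).
Lemma \ref{perturb} merges two arguments of Rieffel, for stable algebras and
for extensions \cite[Theorem 6.4 and Corollary 4.12]{r}, under a hypothesis
modelled on the stability criterion of Hjelmborg and R{\o}rdam \cite{hr}.
Moving projections backwards along paths is an idea from \cite{h,t}, and the
minimal choice in Lemma \ref{paths} corresponds to the choice of a smallest
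maximal tail in \cite[Lemma 3.2]{dhs}.

\section{Preliminaries on graph algebras}

Throughout, $E=(E^0,E^1,r,s)$ is a countable directed graph, in which sinks and
vertices emitting infinitely many edges are allowed. Ideals are closed and
two-sided. Following \cite{flr}, $C^*(E)$ is the universal $C^*$-algebra
generated by mutually orthogonal projections $P_v$, $v\in E^0$, and partial
isometries $S_e$, $e\in E^1$, with mutually orthogonal ranges, such that
\begin{description}
\item[(CK1)] $S_e^*S_e=P_{r(e)}$ and $S_eS_e^*\leq P_{s(e)}$ for all $e\in E^1$,
\item[(CK2)] $P_v=\sum_{s(e)=v}S_eS_e^*$ whenever $0<|s^{-1}(v)|<\infty$.
\end{description}
All these generators are non-zero.

For a path $\alpha=e_1\cdots e_n$, where $r(e_i)=s(e_{i+1})$, we put
$|\alpha|=n$ and $S_\alpha=S_{e_1}\cdots S_{e_n}$. A vertex $v$ is a path of
length zero, with $S_v=P_v$. The relations give
\begin{equation}\label{product}
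S_\lambda^*S_\alpha=\begin{cases}
S_\gamma & \text{if } \alpha=\lambda\gamma,\\
S_\gamma^* & \text{if } \lambda=\alpha\gamma,\\
0 & \text{otherwise.}\end{cases}
\end{equation}
Hence, for any subgraph $G$ of $E$, the elements $S_\alpha S_\beta^*$, with
$\alpha,\beta$ paths in $G$ and $r(\alpha)=r(\beta)$, span a $*$-algebra.
For $G=E$ it is dense in $C^*(E)$.

We write $u\geq v$, and say that $u$ connects to $v$, if some path, possibly of
length zero, leads from $u$ to $v$. A \emph{loop} is a path $e_1\cdots e_n$
with $n\geq1$ and $s(e_1)=r(e_n)$. An \emph{exit} of this loop is an edge $f$
such that $s(f)=s(e_i)$ and $f\neq e_i$ for some $i$.

A unital $C^*$-algebra $\A$ has \emph{stable rank} $\sr(\A)\leq n$ if the
tuples $(a_1,\ldots,a_n)$ with $\A a_1+\cdots+\A a_n=\A$ are dense in $\A^n$,
and $\sr(\A)=\infty$ if this holds for no $n$. Stable rank one is equivalent
to density of the invertible elements. A non-unital algebra is assigned the
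stable rank of its unitization \cite{r}. We denote by $\A_E$ the algebra
$C^*(E)$ if it is unital, and its unitization otherwise.

The two results which we quote are the following.
\begin{description}
\item[(R)] A $C^*$-algebra with a unital, purely infinite and simple quotient
has infinite stable rank \cite[Theorem 4.3 and Proposition 6.5]{r}.
\item[(DT)] Let $F$ be a countable graph in which every loop has an exit.
Suppose that each vertex connects to a loop, to every sink, to every vertex
emitting infinitely many edges, and to some vertex of every infinite path.
Then $C^*(F)$ is purely infinite and simple
\cite[Corollaries 2.14 and 2.15]{dt}.
\end{description}

\section{A quotient of stable rank one}

For each edge $e$ which lies on a loop we define the projection
$$ Q_e:=P_{s(e)}-S_eS_e^*, $$
and we let $\J$ be the ideal of $C^*(E)$ generated by these projections. It is
also the ideal of $\A_E$ which they generate. In this section we show that
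$\A_E/\J$ has stable rank one, whatever the graph.

Call a projection $p$ in a $C^*$-algebra $\B$ \emph{good} if the invertible
elements of $p\B p$ are dense in $p\B p$. The zero projection counts as good.
Murray--von Neumann equivalent projections have isomorphic corners, so
equivalence preserves goodness. The next lemma is the familiar Gaussian
elimination.

\begin{lemm}\label{sum}
The sum of two orthogonal good projections $p,q\in\B$ is good.
\end{lemm}
\begin{proof}
Write an element of $(p+q)\B(p+q)$ as a matrix with entries $a,b,c,d$. Perturb
$a$ so that it is invertible in $p\B p$, and then perturb $d$ so that
$d-ca^{-1}b$ is invertible in $q\B q$. Now both factors in
$$ \begin{pmatrix} a&b\\ c&d\end{pmatrix}=
   \begin{pmatrix} p&0\\ ca^{-1}&q\end{pmatrix}
   \begin{pmatrix} a&b\\ 0&d-ca^{-1}b\end{pmatrix} $$
are invertible.
\end{proof}

\begin{prop}\label{quotient}
The invertible elements are dense in $\A_E/\J$.
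\end{prop}
\begin{proof}
Let $p_v$ and $t_\alpha$ be the images of $P_v$ and $S_\alpha$ in $\A_E/\J$.
Take a finite subgraph $G$ of $E$ with $t_e\neq0$ for all $e\in G^1$, and let
$\B$ be the closed span of $1$ and the elements $t_\alpha t_\beta^*$, where
$\alpha,\beta$ are paths in $G$ with the same range. The union of all such
$C^*$-subalgebras is dense, so it is enough to show that $1$ is good in $\B$.
The corner of $\B$ given by $1-\sum_{v\in G^0}p_v$ has dimension at most one.
By Lemma \ref{sum}, it remains to show that $p_v$ is good for each $v\in G^0$.
We use induction on the number of vertices to which $v$ connects in $G$.

Suppose that $v$ lies on a loop in $G$, and let $\mu$ be a shortest loop in
$G$ based at $v$. Each edge $e$ of $\mu$ satisfies $t_et_e^*=p_{s(e)}$. Any
other edge $f$ with the same source has $t_f=t_et_e^*t_f=0$, so $\mu$ has no
exit in $G$. Thus two paths in $G$ with source $v$ and a common range have
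the form $\alpha=\mu^m\gamma$ and $\beta=\mu^n\gamma$, with $\gamma$ an initial
segment of $\mu$. Since $t_\gamma t_\gamma^*=p_v$ and $t_\mu$ is a unitary in
$p_v\B p_v$, we have $t_\alpha t_\beta^*=t_\mu^{m-n}$ in this corner. Hence
$p_v\B p_v$ is a quotient of $C(\T)$. The invertible elements are dense in
$C(\T)$, and so $p_v$ is good.

Suppose that $v$ lies on no loop in $G$, and define a projection $d$ by the
orthogonal decomposition
$$ p_v=d+\sum_{e\in G^1,\;s(e)=v}t_et_e^*, $$
where the sum may be empty. We have $dt_f=0$ for all $f\in G^1$, so
$d\B d=\C d$ and $d$ is good. Each $t_et_e^*$ in the sum is equivalent to
$p_{r(e)}$. As $r(e)$ does not connect to $v$ in $G$, the inductive hypothesis
applies to it. Thus $p_v$ is good by Lemma \ref{sum}.
\end{proof}

\section{Stable rank of graph algebras}

We first describe the configuration responsible for infinite stable rank. For
$v\in E^0$ let $M_v:=\{u\in E^0:u\geq v\}$, and let $E_v$ be the subgraph with
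vertices $M_v$ and edges $r^{-1}(M_v)$. Note that every path of $E$ with range
in $M_v$ lies entirely in $E_v$.

\begin{defi}\label{peak}
{\rm A vertex $v$ is a \emph{peak} if it lies on a loop and satisfies the
following conditions.
\begin{description}
\item[(P1)] $M_v$ is finite.
\item[(P2)] If $u\in M_v$ lies on a loop, then $v\geq u$.
\item[(P3)] If $u$ emits infinitely many edges into $M_v$, then $v\geq u$.
\item[(P4)] Every loop in $E_v$ has an exit in $E_v$.
\end{description}}
\end{defi}

\begin{prop}\label{piquotient}
If $v$ is a peak, then $C^*(E_v)$ is a unital, purely infinite and simple
quotient of $C^*(E)$.
\end{prop}
\begin{proof}
Every vertex of $E_v$ connects to $v$, which lies on a loop. In particular,
$E_v$ has no sinks. Therefore the generators of $C^*(E_v)$, together with $0$
for all other vertices and edges of $E$, satisfy the relations for $E$, and
$C^*(E_v)$ is a quotient of $C^*(E)$. It is unital by (P1). Again by (P1), an
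infinite path in $E_v$ repeats a vertex, and $v$ connects to this vertex by
(P2). With (P3) and (P4) this gives all the hypotheses of (DT).
\end{proof}

In the absence of peaks, the failure of these conditions supplies paths along
which the generators of $\J$ can be moved to infinity.

\begin{lemm}\label{paths}
Suppose that $E$ has no peak, and let $v$ be a vertex on a loop. Then there are
paths $\lambda_1,\lambda_2,\ldots$ with range $v$ such that
$\|S_{\lambda_n}^*k\|\to0$ for every $k\in\J$.
\end{lemm}
\begin{proof}
Since $\|S_{\lambda_n}\|\leq1$, it is enough to check convergence on a set
whose closed span contains $\J$. If $M_v$ is infinite, take paths $\lambda_n$
with range $v$ and distinct sources. For fixed $\alpha$ and $\beta$ the product
$S_{\lambda_n}^*S_\alpha S_\beta^*$ is then non-zero for at most one $n$, and
we are done.

Let $M_v$ be finite. Among the vertices of $M_v$ lying on loops choose $w$ with
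$M_w$ minimal. If $u\in M_w$ lies on a loop, then $M_u\subseteq M_w$, hence
$M_u=M_w$ and $w\geq u$. So $w$ satisfies (P1) and (P2). Paths which work for
$w$, followed by a fixed path from $w$ to $v$, work for $v$. We may therefore
assume that $v$ itself satisfies (P1) and (P2). Since $v$ is not a peak, one of
the following occurs.
\begin{description}
\item[(a)] Condition (P3) fails. Then there is a vertex $u$ with $v\not\geq u$
which emits distinct edges $f_1,f_2,\ldots$ into $M_v$. Let $\lambda_n$ be a
path from $u$ to $v$ beginning with $f_n$.
\item[(b)] Condition (P4) fails. Then some loop $\mu$ in $E_v$ has no exit in
$E_v$. A path in $E_v$ which starts on $\mu$ stays on $\mu$, so $v$ lies on
$\mu$. Base $\mu$ at $v$ and let $\lambda_n=\mu^n$.
\end{description}

The ideal $\J$ is the closed span of the elements $k=S_\alpha S_\beta^*Q_ey$,
where $e$ lies on a loop, $r(\alpha)=r(\beta)$, $s(\beta)=s(e)$ and
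$y\in C^*(E)$. We fix such a $k$ and show that $S_{\lambda_n}^*k=0$ for all but
finitely many $n$. The paths $\lambda_n$ are distinct, so only finitely many
of them are initial segments of $\alpha$. By (\ref{product}), we need only
consider those $n$ for which $\lambda_n=\alpha\gamma_n$ with $|\gamma_n|>0$.
For such an $n$ the path $\beta\gamma_n$ leads from $s(e)$ to $v$. Thus
$s(e)\in M_v$, and (P2) yields
\begin{equation}\label{below}
v\geq s(e)\geq r(\alpha).
\end{equation}

In case (a) we have $v\not\geq u=s(\alpha)$, so (\ref{below}) forces
$|\alpha|>0$. Then $f_n$ is the first edge of $\alpha$, which happens for at
most one $n$.

In case (b), (\ref{below}) shows that $s(e)$ lies on $\mu$, and hence emits
only one edge in $E_v$. The first edge of $\beta\gamma_n$ is in $E_v$, and so
is $e$, because $r(e)\geq s(e)\geq v$. Thus $\beta\gamma_n$ begins with $e$.
Since $S_e^*Q_e=0$, we get $S_{\lambda_n}^*k=S_{\beta\gamma_n}^*Q_ey=0$.
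\end{proof}

\begin{exam}
{\rm Consider graphs with two vertices $u,v$ and two edges from $v$ to itself.
If the only other edge goes from $u$ to $v$, then $v$ is a peak. If the other
edges are infinitely many edges $f_n$ from $u$ to $v$, then (P3) fails at $v$
and we may take $\lambda_n=f_n$. If the other edges are $e$ from $u$ to itself
and $f$ from $u$ to $v$, then (P2) fails at $v$ and (P4) fails at $u$, and the
proof gives $\lambda_n=e^nf$. The quotients $C^*(E)/\J$ are $0$, $\C$ and
$C(\T)$, respectively.}
\end{exam}

The last ingredient does not involve graphs.

\begin{lemm}\label{perturb}
Let $\A$ be a unital $C^*$-algebra and let $\mathcal I$ be the ideal generated
by a set $\Q$ of projections. Suppose that
\begin{description}
\item[(i)] the invertible elements are dense in $\A/\mathcal I$, and
\item[(ii)] for each $q\in\Q$ there is a sequence $(u_n)$ in $\A$ such that
$u_n^*u_n=q$ and $\|u_n^*k\|\to0$ for every $k\in\mathcal I$.
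\end{description}
Then $\sr(\A)\leq2$.
\end{lemm}
\begin{proof}
Let $a,b\in\A$ and $\varepsilon>0$. By (i), after moving $a$ by less than
$\varepsilon$ we may assume that $xa=1-j$ for some $x\in\A$ and
$j\in\mathcal I$. We will find $c$ with $\|c\|<\varepsilon$ and
$\A a+\A(b+c)=\A$.

Choose $q_i\in\Q$ and $x_i,y_i\in\A$, $i=1,\ldots,m$, with
$\|j-\sum_i x_iq_iy_i\|<1/2$. Moving a scalar factor from each $y_i$ to $x_i$,
we arrange that $\sum_i\|y_i\|<\varepsilon$. Put $K=\sum_i\|x_i\|$ and take
$\delta>0$ with $\delta K(\varepsilon+1)<1/2$. By (ii) we can choose
$w_1,\ldots,w_m\in\A$, one after another, so that
$$ w_i^*w_i=q_i,\qquad \|w_i^*bj\|<\delta,\qquad
   \|w_i^*w_l\|<\delta\quad\text{for } l<i. $$
Indeed, $bj$ and the previously chosen $w_l=w_lq_l$ belong to $\mathcal I$.
Taking adjoints, we see that the last inequality holds for all $l\neq i$. Set
$$ c=\sum_i w_iy_i,\qquad z=\sum_i x_iw_i^*. $$
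Then $\|c\|<\varepsilon$, $\|zc-j\|<1/2+\delta K\varepsilon$ and
$\|zbj\|\leq\delta K$. Consequently the element
$$ (1-zb)xa+z(b+c)=1+(zc-j)+zbj $$
of $\A a+\A(b+c)$ is at distance less than $1$ from the identity, and hence is
invertible.
\end{proof}

We can now deduce the theorem of Deicke, Hong and Szyma\'nski.

\begin{theo}\label{main}
For every countable directed graph $E$,
$$ \sr(C^*(E))=\begin{cases}
1 & \text{if no loop in $E$ has an exit,}\\
\infty & \text{if $C^*(E)$ has a unital purely infinite simple quotient,}\\
2 & \text{otherwise.}\end{cases} $$
The second case occurs if and only if $E$ has a peak.
\end{theo}
\begin{proof}
If no loop has an exit, then every $Q_e$ vanishes by (CK2). Thus $\J=0$, and
$\sr(C^*(E))=1$ by Proposition \ref{quotient}.

Suppose that a loop $\mu$ has an exit $f$. After a cyclic permutation of $\mu$,
its first edge differs from $f$ and has the same source $v$. Then
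$W=1-P_v+S_\mu$ is an isometry in $\A_E$, and $W^*$ is not invertible since
$W^*S_f=0$. If $\|a-W\|<1$, then $W^*a$ is invertible, and so $a$ is not.
Hence $\sr(C^*(E))\geq2$.

If $E$ has a peak, then $C^*(E)$ has a unital, purely infinite and simple
quotient by Proposition \ref{piquotient}, and $\sr(C^*(E))=\infty$ by (R).

Finally, suppose that $E$ has no peak. Given an edge $e$ on a loop, take the
paths $\lambda_n$ provided by Lemma \ref{paths} for the vertex $s(e)$, and put
$u_n=S_{\lambda_n}Q_e$. Then $u_n^*u_n=Q_e$ and $\|u_n^*k\|\to0$ for all
$k\in\J$. In view of Proposition \ref{quotient}, Lemma \ref{perturb} applies to
$\A_E$ and $\J$, and gives $\sr(C^*(E))\leq2$. By (R), $C^*(E)$ then has no
unital, purely infinite and simple quotient. This proves all the assertions.
\end{proof}

\end{document}
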